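\documentclass[a4paper,reqno,twoside]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Expn}{\mathbb{E}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Aloc}{\mathcal{A}_{\mathrm{loc}}}
\newcommand{\Chk}{\mathsf{C}}
\newcommand{\Con}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ges}{\geqslant}
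\newcommand{\les}{\leqslant}
\newcommand{\dfn}{\textit}
\newcommand{\tu}{\textup}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Real time in Euclidean lattice models]{On The Locality Of
Real-Time Evolution In Euclidean Lattice Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real-time evolution generated by the logarithm of a transfer
matrix is shown to be non-local in general, even though each step in
imaginary time is strictly local. In the vacuum of the anisotropic
$\Int_2$ gauge theory in $3+1$ dimensions, observables at distance of
order $L$ in a periodic box of side $L$ acquire a commutator of order
one within time $O(1/L)$. In every space dimension $d \ges 2$ a finite
range ferromagnet is constructed whose real-time evolution has no
thermodynamic limit on the quasi-local algebra, and does not even
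preserve the weak closure of that algebra in the vacuum
representation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\La$ be a finite subset of $\Int^d$, with finitely many Ising
spins at each site. A Euclidean lattice model on $\La \times \Int$
whose time slices are joined by ferromagnetic nearest neighbour bonds
has a \dfn{transfer matrix}
\begin{equation} \label{transfer}
T_\La = \mathrm{const} \cdot e^{V/2} e^{hX} e^{V/2},
\end{equation}
where $V$ is the finite range interaction within a slice and $X$ is
the sum of the spin flip operators. This matrix is positive and
invertible. The quantum theory that the model represents has, by
definition, the Hamiltonian and \dfn{real-time evolution}
\[
H_\La = -\log T_\La, \qquad
\al^\La_t (a) = e^{itH_\La} a e^{-itH_\La}
\]
(see, for example,~\cite{Lus}). A step in \emph{imaginary} time, $\be
(a) = T_\La a T_\La^{-1}$, enlarges supports by a bounded distance and
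is independent of $\La$ once $\La$ is large. It is therefore an
automorphism, though not a ${}^*$-automorphism, of the algebra of local
observables. Fredenhagen and Marcu based their algebraic treatment of
lattice gauge theory on $\be$, with real time entering only after a
vacuum representation has been chosen (\cite{FM}; see
also~\cite{Fre,BN}).

The problem considered here is whether real time is local as well.
Does $\al^\La$ satisfy a Lieb--Robinson bound, uniformly in $\La$? In
infinite volume, does it act on the quasi-local algebra, or at least
on the weak closure of that algebra in the vacuum representation? For
short range Hamiltonians the answers are positive (\cite{LR,NOS}), and
they underlie the clustering theorem (\cite{HK}) and scattering theory
(\cite{BDN}). The scattering theory of Euclidean lattice models had to
be built without them (\cite{BF}).

As far as we know these questions have remained undecided for
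transfer matrices of the form~\eqref{transfer}. It was shown recently
that $H_\La$ does not have bounded range for the three-dimensional
Ising model (\cite{Ising}), but decaying interactions are not excluded
there. Strictly local \emph{unitaries} with no local logarithm are
known (\cite{ZFFM}), but positivity plays no part in those examples.
The closest earlier work is that of Shtengel, Nayak, Bishara and
Chamon (\cite{SNBC}). They observed that a phase with slowly decaying
correlations inside layers, and rapidly decaying correlations across
them, conflicts with the clustering theorem when the layers are read
as time slices, unless the Hamiltonian is non-local. Their physical
analysis concerns sliding phases of $XY$ layers, for which the kinetic
term itself has long range, so it does not cover~\eqref{transfer}. We
exploit the same conflict.

We answer all three questions in the negative. The next section
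contains the required estimates on vacuum states. In
Section~\ref{gauge} they are applied to Wilson's $\Int_2$ gauge theory
on a periodic cube, with explicit couplings, to show that it has no
Lieb--Robinson bound. Section~\ref{networks} gives a recursive
construction in the plane for which the violation is seen by two single
spins. A limit of these models is used in the last section to settle
the questions about infinite volume, for every $d \ges 2$.

\subsection{Notational conventions}

Distances are taken in the supremum norm, and $Q_R = [-R,R]^d \cap
\Int^d$. Finite sets are treated as vectors over $\Ftwo$, so that $+$
is symmetric difference and $\Lin$ is the span over $\Ftwo$. A subset
of $\Real$ is \dfn{discrete} if it has no accumulation point. A random
set $F$ is \dfn{$\de$-sparse} if
\[
\Prob (S \subset F) \les \de^{|S|} \quad \text{for every finite set }
S.
\]
Union bounds give two rules. The image of a $\de$-sparse set under a
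map that is at most $r$-to-one is $r\de$-sparse. The union of two
$\de$-sparse sets, however dependent, is $2\sqrt{\de}$-sparse, because
$\sum_{S' \subset S} \min \{ \de^{|S'|}, \de^{|S \setminus S'|} \} \les
(2\sqrt{\de})^{|S|}$.

\section{Transfer matrices and their vacuum states}

Fix $m \ges 1$. The \dfn{spins} are the elements of $\Int^d \times \{1,
\ldots, m\}$, the first coordinate being the position; in
Section~\ref{gauge} a torus takes the place of $\Int^d$. A \dfn{model}
is a collection $\Chk$ of non-empty sets of spins, called
\dfn{checks}, each of diameter at most $2$. For a configuration $\si$
of values $\pm 1$ write $\si_A = \prod_{x \in A} \si_x$. A check $c$ is
\dfn{frustrated} if $\si_c = -1$.

For finite $\La$ let $\Chk_\La$ consist of the checks lying in $\La$.
On the $\ell^2$-space of configurations in $\La$, let $Z_A$ be
multiplication by $\si_A$ and let $X_x$ flip the spin $x$. Given
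couplings $K, h > 0$, define $T_\La$ by~\eqref{transfer} with
\[
V = K \sum_{c \in \Chk_\La} Z_c, \qquad X = \sum_x X_x,
\]
and with the constant chosen so that $\norm{T_\La} = 1$. All entries
of $T_\La$ are positive, so the eigenvalue $1$ is simple and has a
positive unit eigenvector $\Om_\La$, the \dfn{vacuum}. It defines a
vector state $\om_\La$ and a probability measure $\mu_\La = \Om_\La^2$
on configurations. The label $\La$ is dropped when only one volume is
involved.

Throughout the paper
\[
\ve := 1 - \tanh \min \{K, h\}.
\]
Form a random set by including each spin of $\La$ independently with
probability $\ve$, and let $q_\La (A)$ be the probability that it
contains a member of $A + \Lin \Chk_\La$.

\begin{propn} \label{vacuum}
For every model and every finite $\La$ the following hold\tu{:}
\begin{enumerate}
\item[\tu{(a)}]
Under $\mu_\La$ the set of frustrated checks is $\ve$-sparse.
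\item[\tu{(b)}]
For each set $A$ of spins in $\La$, the vector $Z_A \Om_\La$ lies in
the spectral subspace of $H_\La$ for the interval $[-\log q_\La (A),
\infty)$.
\end{enumerate}
\end{propn}

\begin{proof}
Take a copy of the spins of $\La$ at each integer time $j \in [-N,N]$.
A \dfn{bond} $g$ is either a set $c \times \{j\}$ with $c \in
\Chk_\La$, in which case $J_g := K$, or a pair $\{(x,j), (x,j+1)\}$,
in which case $J_g := J$, where $e^{-2J} = \tanh h$. Give each
space-time configuration a probability proportional to $\exp \sum_g
J_g \si_g$. The entries of $e^{hX}$ are proportional to $\exp (J \sum_x
\si_x \si'_x)$. So, with $\chi = e^{V/2} \mathbf{1}$ and $n \ges 1$,
\begin{equation} \label{path}
\Expn [\si_{A \times \{0,n\}}] = \frac{\ip{T^N \chi}{Z_A T^n Z_A
T^{N-n} \chi}}{\norm{T^N \chi}^2} \longrightarrow \ip{Z_A \Om}{T^n Z_A
\Om} \quad \text{as } N \to \infty.
\end{equation}
In the same way the law of the configuration at time $0$ tends to
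$\mu$.

Put $p_g = 1 - e^{-2J_g}$. Then $e^{J_g \si_g}$ is proportional to
$(1-p_g) + p_g \mathbf{1}_{\{\si_g = 1\}}$, so our measure is the first
marginal of the measure on pairs $(\si, \eta)$ with weights
\[
\prod_{g \in \eta} p_g \mathbf{1}_{\{\si_g = 1\}} \prod_{g \notin \eta}
(1-p_g).
\]
Here $\eta$ is a set of bonds, whose members are called \dfn{open}.
Given $\eta$, the configuration is uniform on the group where $\si_g =
1$ for all $g \in \eta$. Hence $\Expn [\si_D] = \Prob (D \in \Lin
\eta)$ for every set $D$. Adding a bond to $\eta$ either preserves or
halves the order of this group. Consequently the conditional
probability that $g$ is open, given the state of all other bonds, is
either $p_g$ or $p_g/(2-p_g)$.

\medskip\noindent
(a) For a bond $c \times \{0\}$ we have $p_g/(2-p_g) = \tanh K$. So
any $r$ given bonds of this type are all closed with probability at
most $\ve^r$. The bond of a frustrated check is closed, and (a)
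follows on letting $N \to \infty$.

\medskip\noindent
(b) Suppose that $A \times \{0,n\}$ is a sum of open bonds, and let $0
\les j < n$. Apply the linear map that sends $\{(x,i)\}$ to $\{x\}$ if
$i \les j$, and to the empty set otherwise. It shows that the set of
$x$ for which $\{(x,j), (x,j+1)\}$ is open contains a member of $A +
\Lin \Chk_\La$. These $n$ events are increasing and depend on disjoint
sets of temporal bonds. For a temporal bond $p_g = 1 - \tanh h \les
\ve$, so the open temporal bonds are stochastically dominated by
independent ones of density $\ve$. Thus~\eqref{path} gives
\begin{equation} \label{decay}
\ip{Z_A \Om}{T^n Z_A \Om} \les q_\La (A)^n \quad \text{for all } n \ges
1,
\end{equation}
which implies (b).
\end{proof}

\begin{rem}
The measure on pairs is the Edwards--Sokal coupling (\cite{ES}), in its
form for many-body interactions (cf.~\cite{Gri}).
\end{rem}

Whether or not $H_\La$ is local, a local operation has bounded effect
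on the energy.

\begin{lemma} \label{energy}
There is a constant $c_0 = c_0 (d,m,K,h)$ such that
\[
\bigl| \ip{u\psi}{H_\La u\psi} - \ip{\psi}{H_\La \psi} \bigr| \les c_0
|Y| \, \norm{u\psi - \psi}
\]
for every unit vector $\psi$ and every unitary $u$ acting only on a set
$Y$ of spins.
\end{lemma}

\begin{proof}
Let $W = e^{hX/2} e^{V/2}$, so that $T$ is a multiple of $W^* W$. Form
$X'$, $V'$ and $W'$ by omitting all terms that involve a spin of $Y$.
In
\[
W W'^{-1} = e^{hX/2} e^{(V-V')/2} e^{-hX'/2}
\]
the factors belonging to a spin cancel, unless that spin lies in $Y$ or
in a check meeting $Y$. So this operator and its inverse have norm at
most $e^{c_0 |Y|/4}$, for a suitable $c_0$. That is,
\[
e^{-c_0 |Y|/2} \, W'^* W' \les W^* W \les e^{c_0 |Y|/2} \, W'^* W'.
\]
The logarithm is operator monotone, so $G = \log W'^* W' - \log W^* W$
has norm at most $c_0 |Y|/2$. Since $H - G$ commutes with $u$, we may
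replace $H$ by $G$ in the quantity to be estimated, which is then at
most $2 \norm{G} \norm{u\psi - \psi}$.
\end{proof}

Let $a$ and $b$ be real functions of the configuration, bounded by $1$
and acting by multiplication. If $P$ is the spectral measure of $H$,
then $\nu_{a,b} := \ip{a\Om}{P(\cdot) b\Om}$ is a real measure, because
$H$ is a real matrix. Its total mass is $\om (ab)$, and
\begin{equation} \label{commutator}
\om \bigl( [\al_t (a), b] \bigr) = 2i \im \ip{a\Om}{e^{-itH} b\Om} = -2i
\int \sin (tE) \, d\nu_{a,b} (E).
\end{equation}
If $a = Z_x$ for a single spin $x$, the Cauchy--Schwarz inequality also
gives
\begin{equation} \label{moment}
\int e^{E/2} \, d|\nu_{a,b}| (E) \les \norm{T^{-1/2} a \Om} \les
\norm{T^{-1} a T}^{1/2},
\end{equation}
and the right hand side is bounded in terms of $d$, $m$, $K$ and $h$
alone.

\begin{lemma} \label{sine}
Let $(\nu_k)$ be real measures on $[1,\infty)$, each with total mass at
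least $1/3$, such that $\sup_k \int e^{E/2} \, d|\nu_k| < \infty$. Then
along some subsequence $\int \sin (tE) \, d\nu_k (E)$ converges for all
$t \in \Real$, and the limit vanishes only on a discrete set.
\end{lemma}

\begin{proof}
The measures $|\nu_k|$ are uniformly bounded and tight. So a
subsequence of $(\nu_k)$ converges, against bounded continuous
functions, to a real measure $\nu$ on $[1,\infty)$. This has total mass
at least $1/3$, and $\int e^{E/2} \, d|\nu| < \infty$. The function $t
\mapsto \int \sin (tE) \, d\nu$ is thus analytic for $|\im t| < 1/2$.
Up to a constant factor it is the Fourier transform of the odd
extension of $\nu$, so it is not identically zero.
\end{proof}

\section{Gauge theory on a torus} \label{gauge}

Let $\La = (\Int/L\Int)^3$. Take the edges as spins, each placed at its
initial vertex, and the boundaries of the plaquettes as checks. Then
$T_\La$ is the transfer matrix, in the temporal gauge, of the $\Int_2$
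gauge theory with Wilson's action. The coupling is $K$ on spatial
plaquettes and $J = -\frac{1}{2} \log \tanh h$ on temporal ones. The
vacuum is gauge invariant, as are the observables below, so it makes no
difference whether or not Gauss' law is imposed.

Let $\ell$ and $\ell'$ be two parallel straight loops of $L$ edges that
wind around the torus, at distance $\lfloor L/2 \rfloor$ from one
another.

\begin{thm} \label{gauge thm}
Let $K, h \ges 2$. There are constants $\kappa, \tau > 0$ such that, for
all large $L$, there exist gauge invariant self-adjoint unitaries $a$
and $b$, supported within distance $3 \log L$ of $\ell$ and $\ell'$
respectively, with
\[
\max_{0 \les t \les \tau/L} \bigl| \om_\La \bigl( [\al^\La_t (a), b]
\bigr) \bigr| \ges \kappa.
\]
\end{thm}

\begin{proof}
Note that $\ve \les 1 - \tanh 2 < 1/25$, and put $\rho = 3 \log L$.

\medskip\noindent
\emph{Step 1: the observables.}
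Regard plaquettes as edges of the dual lattice, whose vertices are the
unit cubes. A \dfn{contour} is a non-empty connected set of dual edges
in which every vertex has even degree. Each cube has an even number of
frustrated faces, so the components of the set of frustrated plaquettes
are contours. A contour has an Euler circuit, so at most $5^n$ contours
of size $n$ contain a given plaquette.

A contour $F$ of size $n \les \rho$ lies in a box of the dual lattice
with sides at most $n/2$. The box is contractible, so $F$ is the
boundary modulo $2$ of a set of dual plaquettes in the box. Fix such a
set, and let $\eta_F$ consist of the edges that pierce its members.
Flipping the spins of $\eta_F$ changes the sign of exactly the
plaquettes of $F$.

Let $u_F (\si) = -1$ if $F$ is a component of the frustrated set of
$\si$, and $u_F (\si) = 1$ otherwise. This is a function of the
plaquette variables on the cubes that $F$ visits, so it involves at
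most $12n$ spins. Proposition~\ref{vacuum}(a) gives
\begin{equation} \label{peierls}
\mu (u_F = -1) \les \ve^{|F|}.
\end{equation}
Let $\Con (\ell)$ be the set of contours $F$ with $|F| \les \rho$ and
$|\eta_F \cap \ell|$ odd, and define
\[
a = Z_\ell \prod_{F \in \Con (\ell)} u_F, \qquad
b = Z_{\ell'} \prod_{F \in \Con (\ell')} u_F.
\]
If $F \in \Con (\ell)$ has size $n$ then $\ell$ passes through its box,
so the cubes that $F$ visits lie within distance $n$ of $\ell$. Hence
$a$ and $b$ have the stated supports, and $\Con (\ell)$ has at most
$3L (2n+1)^2 5^n$ members of size $n$.

\medskip\noindent
\emph{Step 2: $a\Om$ is close to $b\Om$.}
Suppose that every component $F$ of the frustrated set of $\si$ has
size at most $\rho$. Flipping $\eta_F$ for each of them gives a
configuration $\si'$ with no frustrated plaquette. By construction $a
(\si) = \si'_\ell$ and $b (\si) = \si'_{\ell'}$. These are equal, since
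$\ell + \ell'$ is a sum of checks. By Proposition~\ref{vacuum}(a),
\begin{equation} \label{close}
\norm{a\Om - b\Om}^2 = 4 \mu (a \neq b) \les 12 L^3 \sum_{n > \rho}
(5\ve)^n \les 15 L^3 \, 5^{-\rho} \longrightarrow 0.
\end{equation}

\medskip\noindent
\emph{Step 3: a lower bound on the energy of $a\Om$.}
The function $a$ is $Z_\ell$ times a function of the plaquette
variables. It is therefore a linear combination of the $Z_A$ with $A
\in \ell + \Lin \Chk_\La$, and for all of these $q_\La (A) = q_\La
(\ell)$. Each such $A$ is a homologically non-trivial cycle modulo $2$.
So it contains a circuit that winds around the torus, and this has at
least $L$ edges. Counting paths of $L$ distinct edges gives
\[
q_\La (\ell) \les 6 L^3 \, 5^{L-1} \ve^L \les e^{-L}
\]
for large $L$. By Proposition~\ref{vacuum}(b), the probability measure
$\nu_{a,a}$ is carried by $[L,\infty)$.

\medskip\noindent
\emph{Step 4: an upper bound on the mean energy.}
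Apply the factors of $a$ to $\Om$ one at a time. Each intermediate
vector $\psi$ has $|\psi| = \Om$ pointwise, so $\norm{u_F \psi - \psi}
\les 2 \ve^{|F|/2}$ by~\eqref{peierls}. Since $H\Om = 0$,
Lemma~\ref{energy} gives
\[
\ip{a\Om}{H a\Om} \les 2 c_0 L + \sum_{n \ges 1} 3L (2n+1)^2 5^n \cdot
12 c_0 n \cdot 2 \ve^{n/2} =: CL.
\]
The series converges because $5 \sqrt{\ve} < 1$, and $C$ does not
depend on $L$.

\medskip\noindent
\emph{Step 5: the commutator.}
Let $\nu$ be the image of $\nu_{a,a}$ under $E \mapsto E/L$. It is a
probability measure on $[1,\infty)$ with mean at most $C$. Setting
$\phi (r) = \int \sin (rx) \, d\nu (x)$, Jensen's inequality gives
\[
\int_0^\infty e^{-r} \phi (r) \, dr = \int \frac{x \, d\nu (x)}{1+x^2}
\ges \int \frac{d\nu (x)}{x+1} \ges \frac{1}{C+1} =: 2\kappa.
\]
Let $\tau = -\log \kappa$. The range $r > \tau$ contributes at most
$\kappa$ to the first integral, so $\phi (r) \ges \kappa$ for some $r
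\in [0,\tau]$. At $t = r/L$, equation~\eqref{commutator} gives
\[
\bigl| \om \bigl( [\al_t (a), b] \bigr) \bigr| \ges 2 \phi (r) - 2
\norm{a\Om - b\Om},
\]
and by~\eqref{close} this is at least $\kappa$ for large $L$.
\end{proof}

We recall the Lieb--Robinson bound in the form given in~\cite{NOS} (see
also~\cite{HK}). Suppose that $H = \sum_Y \Phi (Y)$, where $\Phi (Y)$ is
self-adjoint and supported on the set of sites $Y$, and that
\begin{equation} \label{summable}
\sum_{Y \ni x,y} \norm{\Phi (Y)} \les \lambda (1 + |x-y|)^{-s} \quad
\text{for all sites } x, y,
\end{equation}
with $s > d$. Then, for $a$ and $b$ with disjoint supports $Y_a$ and
$Y_b$,
\begin{equation} \label{LR bound}
\norm{[\al_t (a), b]} \les C' \norm{a} \norm{b} \, (e^{v|t|} - 1)
\sum_{x \in Y_a, \, y \in Y_b} (1 + |x-y|)^{-s},
\end{equation}
where $C'$ and $v$ depend only on $d$, $s$ and $\lambda$.

\begin{cor} \label{no interaction}
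Let $K, h \ges 2$ and $s > 3$. The gauge theory satisfies no bound of
the form~\eqref{LR bound} with constants independent of $L$. In
particular $-\log T_\La$ has no decomposition
satisfying~\eqref{summable} with $\lambda$ independent of $L$.
\end{cor}

\begin{proof}
For the observables and times in Theorem~\ref{gauge thm}, the right
hand side of~\eqref{LR bound} is $O (L^{1-s} \log^4 L)$.
\end{proof}

\begin{rems}
(i) For the same observables, $[\be^n (a), b] = 0$ exactly whenever
$|n|$ is less than a fixed multiple of $L$.

(ii) Phases that are deconfined within layers and confined across them
were introduced by Fu and Nielsen (\cite{FN}), and the $\Int_2$ case is
discussed in~\cite{SF}. Here the layers are the time slices. Dressing a
loop observable by the small defects that link it is a device from the
theory of self-correcting memories (\cite{AHHH}).
\end{rems}

\section{A transformation of networks} \label{networks}

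The observables in Theorem~\ref{gauge thm} grow with the volume. To
study the thermodynamic limit we need a fixed observable, and we would
also like to reach $d = 2$. In view of Proposition~\ref{vacuum} the
task is to tie two distant spins together by checks. The tie should
survive the loss of a sparse set of checks, and yet the value of either
spin should not be revealed by a sparse set of spins.

A \dfn{network} $G$ is a finite simple graph of maximal degree at most
$5$, with two distinguished non-adjacent vertices of degree one, the
\dfn{terminals}. Every other vertex has degree at least two and carries
a label, `$=$' or `$+$'. A \dfn{solution} of $G$ is a function $u$ from
the edges to $\Ftwo$ such that
\begin{itemize}
\item
$u = 1$ on the two terminal edges;
\item
$u$ is constant on the edges at each vertex labelled `$=$';
\item
$u$ sums to zero over the edges at each vertex labelled `$+$'.
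\end{itemize}
The \dfn{dual} network $G^*$ is obtained by interchanging the two
labels. A solution \dfn{avoids} a set $F$ of vertices if it vanishes on
every edge that meets $F$. Set
\[
f_G (\de) = \sup_F \Prob (\text{no solution of $G$ avoids } F), \qquad
g_G = \max \{ f_G, f_{G^*} \},
\]
where the supremum is over all $\de$-sparse random sets of vertices.
Both functions are non-decreasing in $\de$ and bounded by $1$.

Define a new network $\Rep G$ as follows. Each non-terminal vertex $v$
of $G$ gives four vertices $v_1, \ldots, v_4$ with the label of $v$.
Each terminal $v$ gives a single terminal $v_1$. Each edge $e$ gives
four mutually adjacent vertices $e_1, \ldots, e_4$, labelled `$=$'.
Finally, $e_i$ is joined to $v_i$ whenever $v$ is an end of $e$ and
$v_i$ exists. All degrees are still at most $5$.

The \dfn{parent} of $v_i$ is $v$, and the parent of each $e_i$ is one
fixed end of $e$. The parent map is at most $24$-to-one, and adjacent
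vertices have equal or adjacent parents.

\begin{lemma} \label{replicate}
For every network $G$ and every $\de > 0$,
\[
f_{\Rep G} (\de) \les f_G (24\de) \quad \text{and} \quad
f_{(\Rep G)^*} (\de) \les 4\de + f_{G^*} (6^4 \de^2).
\]
\end{lemma}

\begin{proof}
Let $F$ be a $\de$-sparse set of vertices of $\Rep G$. Its set of
parents is $24\de$-sparse. Suppose that a solution $u$ of $G$ avoids
these parents. Giving the value $u(e)$ to every edge that meets $\{e_1,
\ldots, e_4\}$ defines a solution of $\Rep G$ that avoids $F$. This
proves the first inequality.

For the second we may assume that $\de \les 1$. Whenever $v_i$ exists,
let
\[
N_i (v) = \{v_i\} \cup \{ e_i : v \text{ is an end of } e \}.
\]
Each of these sets has at most six elements, and no vertex lies in more
than two of them. Let $F'$ be the set of non-terminal $v$ for which $F$
meets all four sets $N_i (v)$. If $S \subset F'$ then we can select a
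point of $F$ from each $N_i (v)$ with $v \in S$. There are at most
$6^{4|S|}$ possible selections, and each contains at least $2|S|$
distinct vertices. So $F'$ is $6^4 \de^2$-sparse.

For a terminal $v$ we have $|N_1 (v)| = 2$. Hence, outside an event of
probability at most $4\de + f_{G^*} (6^4 \de^2)$, the set $F$ misses
$N_1 (v)$ for both terminals and $G^*$ has a solution $w$ avoiding
$F'$. In that case choose for each $v \notin F'$ an index $i(v)$ with
$N_{i(v)} (v) \cap F = \emptyset$. If $e = vv'$ and $w(e) = 1$ then $v,
v' \notin F'$, and we give the value $1$ to the edges of the path
\[
v_{i(v)}, \quad e_{i(v)}, \quad e_{i(v')}, \quad v'_{i(v')}.
\]
The middle step is omitted if $i(v) = i(v')$. All remaining edges get
the value $0$.

In $(\Rep G)^*$ the vertices $e_i$ are labelled `$+$', and each meets
zero or two edges of value $1$. The values at $v_{i(v)}$ are those of
$w$ at $v$, and the values at every other $v_i$ are zero. So this is a
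solution of $(\Rep G)^*$, and it avoids $F$ because the paths do.
\end{proof}

A \dfn{placement} of a network is a map from its vertices to $\Int^2$
that is at most $41$-to-one and sends adjacent vertices to points at
distance at most $1$. Edges are allowed to cross.

\begin{propn} \label{planar}
There are a constant $C_0 \ges 1$ and networks $G_k$ with placements,
such that the distance between the terminals tends to infinity and
\[
g_{G_k} (\de) \les C_0 \de \quad \text{for all } k \ges 0, \ \de > 0.
\]
\end{propn}

\begin{proof}
Let $G_0$ be the path with three vertices, placed with its terminals at
distance $2$. Clearly $g_{G_0} (\de) \les 3\de$.

Given $G = G_k$, let $G' = \Rep \bigl( (\Rep G)^* \bigr)$. Two
applications of Lemma~\ref{replicate} give
\begin{equation} \label{two steps}
\begin{aligned}
f_{G'} (\de) &\les f_{(\Rep G)^*} (24\de) \les 96\de + f_{G^*} (24^2 \,
6^4 \de^2), \\
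f_{G'^*} (\de) &\les 4\de + f_{\Rep G} (6^4 \de^2) \les 4\de + f_G (24
\cdot 6^4 \de^2).
\end{aligned}
\end{equation}
Compose the two parent maps with the placement of $G$. This gives a map
$p$ from the vertices of $G'$ to $\Int^2$ that sends adjacent vertices
to points at distance at most $1$. It is at most $M$-to-one, where $M =
41 \cdot 24^2$. Number the vertices in each fibre by distinct integers
$j(v) \in [0, M-1]$, and put
\[
p' (v) = M p(v) + \bigl( j(v), j(v) \bigr).
\]
The map $p'$ is injective, and two of its values in the same row or the
same column are at least $M$ apart.

Orient the edges of $G'$ arbitrarily. Subdivide an edge $vv'$ along the
lattice path that runs horizontally from $p'(v)$ and then vertically to
$p'(v')$, placing one new vertex at each interior point. Each leg has
length less than $2M$. Let $G_{k+1}$ be the resulting network. The new
vertices have degree two, so either label may be used for them.

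A point of $\Int^2$ can lie on horizontal legs starting from at most
four points $p'(v)$, and so on at most $20$ horizontal legs. The same
holds for vertical legs. Together with at most one vertex of $G'$ this
makes at most $41$, so we have a placement of $G_{k+1}$. If the
terminals of $G_k$ are at distance $D \ges 2$, those of $G_{k+1}$ are
at distance at least $MD - (M-1) > D$.

Solutions of $G'$ and $G'^*$ extend along the subdivided edges to
solutions of $G_{k+1}$ and $G_{k+1}^*$. Map each new vertex to the
initial vertex of its edge, and each old vertex to itself. This map is
at most $21M$-to-one, and if a solution avoids the image of a set then
its extension avoids the set. So $g_{G_{k+1}} (\de) \les g_{G'} (21 M
\de)$. Combined with~\eqref{two steps} this gives
\[
g_{G_{k+1}} (\de) \les C\de + g_{G_k} (C\de^2)
\]
for an absolute constant $C \ges 2$. Take $C_0 = 2C$. The required
bound is trivial when $C_0 \de \ges 1$. Otherwise it follows by
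induction, since then $C\de + C_0 C \de^2 \les C_0 \de$.
\end{proof}

\begin{rem}
Networks and their duals are instances of Forney's normal realisations
of linear codes (\cite{For}). Repetition followed by dual repetition is
the pattern of Shor's code (\cite{Sho}). Squaring the noise at each
level, at the cost of a constant factor for routing, is the scheme of
the threshold theorems for local circuits (\cite{AB,Got}).
\end{rem}

Now fix $d \ges 2$, regard $\Int^2$ as a coordinate plane in $\Int^d$,
and let $m = 205 = 5 \cdot 41$. Identify the edges of $G_k$ with
distinct spins, each located at the position of one of its ends. Define
a model $\Chk_k$ as follows. A vertex labelled `$+$' contributes the
set of all its edges as a check, and a vertex labelled `$=$'
contributes every pair of its edges. All other spins belong to no
check. After translating and renumbering, one terminal edge is a spin
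$o$ at the origin that does not depend on $k$. The other is a spin
$x_k$ whose distance from the origin tends to infinity. Put $C_1 = 10
C_0$.

\begin{lemma} \label{hidden}
For every $k$ the model $\Chk_k$ has the following properties\tu{:}
\begin{enumerate}
\item[\tu{(a)}]
$q_\La (\{o\}) \les C_1 \ve$ for every finite $\La$ containing the
origin.
\item[\tu{(b)}]
If $D$ is a $\de$-sparse set of checks, then $\{o, x_k\} \in \Lin
(\Chk_k \setminus D)$ with probability at least $1 - C_1 \de$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B$ be the random set in the definition of $q_\La$. The chosen
ends of the edges in $B$ form a $5\ve$-sparse set. With probability at
least $1 - 5C_0 \ve$ some solution $u$ of $G_k$ avoids it. Extend $u$
by zero to all spins. The linear functional $A \mapsto \sum_{x \in A}
u(x)$ vanishes on every check and on every subset of $B$, but not on
$\{o\}$. So $B$ contains no member of $\{o\} + \Lin \Chk_k$.

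\medskip\noindent
(b) A vertex contributes at most ten checks, so the vertices that
contribute to $D$ form a $10\de$-sparse set $F$. With probability at
least $1 - C_1 \de$ some solution $w$ of $G_k^*$ avoids $F$. For a
non-terminal vertex $v$ let $A_v$ be the set of edges at $v$ on which
$w = 1$. If $v$ is labelled `$+$' in $G_k$ then $A_v$ contains all or
none of the edges at $v$. If $v$ is labelled `$=$' then $A_v$ has even
size. In both cases $A_v$ is a sum of checks contributed by $v$, and it
is empty if $v \in F$. Finally $\sum_v A_v = \{o, x_k\}$, because every
non-terminal edge is counted twice or not at all.
\end{proof}

For the rest of the paper we assume that $K$ and $h$ are so large that
\begin{equation} \label{large}
2 C_1 \sqrt{\ve} \les 1/4.
\end{equation}
In particular $C_1 \ve \les 1/4 < e^{-1}$.

\begin{thm} \label{two spins}
Let $\La_k$ be a cube containing all the checks of $\Chk_k$. Along some
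subsequence of these models the limit
\[
\lim_k \om_{\La_k} \bigl( [\al^{\La_k}_t (Z_o), Z_{x_k}] \bigr)
\]
exists for all $t \in \Real$, and it is non-zero outside a discrete
set.
\end{thm}

\begin{proof}
Let $\nu_k = \nu_{Z_o, Z_{x_k}}$. It is carried by $[1,\infty)$, by
Lemma~\ref{hidden}(a) and Proposition~\ref{vacuum}(b). Applying
Lemma~\ref{hidden}(b) to the set of frustrated checks shows that
$\si_o \si_{x_k} = 1$ with probability at least $3/4$. So $\nu_k$ has
total mass at least $1/2$. The result follows from~\eqref{commutator},
\eqref{moment} and Lemma~\ref{sine}.
\end{proof}

\section{The thermodynamic limit}

Only finitely many possible checks meet a given cube. By a diagonal
argument there is therefore a model $\Chk_\infty$ such that, for every
$R$, there are infinitely many $k$ for which $\Chk_k$ and $\Chk_\infty$
have the same checks meeting $Q_R$. From now on all objects refer to
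$\Chk_\infty$. Since $q_\La$ depends only on the checks in $\La$,
Lemma~\ref{hidden}(a) gives
\begin{equation} \label{still hidden}
q_\La (\{o\}) \les 1/4 \quad \text{for every finite } \La \ni 0.
\end{equation}
The second terminal has been lost in the limit, but the spin $o$ can
still be predicted from arbitrarily far away.

\begin{lemma} \label{predict}
Let $\La \supset Q_{R+2}$ be finite or equal to $\Int^d$. Let $\mu$ be
a probability measure on configurations in $\La$ under which the set of
frustrated checks is $\ve$-sparse. If $b$ is the conditional
expectation of $\si_o$ given the spins outside $Q_R$, then $\int \si_o
b \, d\mu \ges 1/2$.
\end{lemma}

\begin{proof}
Let $\si$ and $\si'$ each have law $\mu$, agree outside $Q_R$, and be
conditionally independent given their values there. Then $\int \si_o b
\, d\mu = \int b^2 \, d\mu = \Expn [\si_o \si'_o]$. Let $D$ be the set
of checks that meet $Q_R$ and are frustrated in $\si$ or in $\si'$. It
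is $2\sqrt{\ve}$-sparse.

Choose $k$ so that $\Chk_k$ and $\Chk_\infty$ have the same checks
meeting $Q_R$, and so that $x_k$ lies outside $Q_R$. By
Lemma~\ref{hidden}(b) and~\eqref{large}, with probability at least
$3/4$ the set $\{o, x_k\}$ is a sum of checks in $\Chk_k \setminus D$.
Discard from this sum the checks that do not meet $Q_R$. The remaining
checks lie in $Q_{R+2}$ and are frustrated in neither configuration.
Their sum is $\{o\} + A$ for some set $A$ of spins outside $Q_R$. Hence
$\si_o = \si_A = \si'_A = \si'_o$ on this event, and so $\Expn [\si_o
\si'_o] \ges 1/2$.
\end{proof}

Let $\Aloc$ be the algebra of local observables and $\Alg$ its norm
closure. Let $(\La_n)$ be any increasing sequence of finite sets with
union $\Int^d$. A \dfn{vacuum state} is a state $\om$ of $\Alg$ that is
the pointwise limit on $\Aloc$ of a subsequence of $(\om_{\La_n})$.
Such states exist by compactness. In the GNS representation $(\pi,
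\Om)$ of $\om$ the transfer operator is defined, as in~\cite{FM}, by
\[
T \pi (y) \Om = \pi \bigl( \be (y) \bigr) \Om, \qquad y \in \Aloc.
\]
The inequalities $\om (\be (y)^* \be (y)) \les \om (y^* y)$ and $\om
(y^* \be (y)) \ges 0$ are inherited from finite volume, so $T$ is a
well-defined positive contraction. It has dense range, hence is
injective, and $H = -\log T$ is the infinite volume Hamiltonian.

\begin{thm} \label{no limit}
Let $d \ges 2$, and let $K$ and $h$ satisfy~\eqref{large}. The model
$\Chk_\infty$ has the following properties\tu{:}
\begin{enumerate}
\item[\tu{(a)}]
For all $t$ outside a discrete set, the sequence $\bigl( \al^{\La_n}_t
(Z_o) \bigr)$ does not converge in norm.
\item[\tu{(b)}]
For each vacuum state, and all $t$ outside a discrete set,
\[
e^{itH} \pi (Z_o) e^{-itH} \notin \pi (\Alg)''.
\]
In particular $T \notin \pi (\Alg)''$.
\end{enumerate}
\end{thm}

\begin{proof}
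(a) For large $n$ choose $R_n \to \infty$ with $Q_{R_n + 2} \subset
\La_n$. Let $b_n$ be the function given by Lemma~\ref{predict} for
$\mu_{\La_n}$ and $R_n$. The measures $\nu_{Z_o, b_n}$ have total mass
at least $1/2$ and satisfy~\eqref{moment}. They are carried by
$[1,\infty)$, by~\eqref{still hidden} and Proposition~\ref{vacuum}(b).
Thus~\eqref{commutator} and Lemma~\ref{sine} give
\[
\limsup_n \, \norm{[\al^{\La_n}_t (Z_o), b_n]} > 0
\]
for all $t$ outside a discrete set. But the $b_n$ are contractions
supported outside $Q_{R_n}$, so $\norm{[y_n, b_n]} \to 0$ for every norm
convergent sequence $(y_n)$ in $\Alg$.

\medskip\noindent
(b) On functions of the configuration, $\om$ is given by a probability
measure $\mu$. The bounds of Proposition~\ref{vacuum}(a) pass to the
limit, so Lemma~\ref{predict} applies to $\mu$. By martingale
convergence there is, for each $R$, a real function $b_R$ of finitely
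many spins outside $Q_R$ with $|b_R| \les 1$ and $\om (Z_o b_R) \ges
1/3$. Let $z$ be a weak operator limit of a subsequence of $(\pi
(b_R))$. It is self-adjoint and commutes with $\pi (\Alg)$, hence with
$\pi (\Alg)''$.

Put $\xi = \pi (Z_o) \Om$ and $\nu = \ip{\xi}{P(\cdot) z\Om}$, where $P$
is the spectral measure of $H$. The total mass of $\nu$ is at least
$1/3$. By~\eqref{decay} and~\eqref{still hidden},
\[
\ip{\xi}{T^n \xi} = \om \bigl( Z_o \be^n (Z_o) \bigr) \les 4^{-n} \quad
\text{for all } n \ges 1,
\]
so $\nu$ is carried by $[1,\infty)$. Since $\xi = T \pi (\be^{-1} (Z_o))
\Om$ lies in the domain of $e^H$, we have $\int e^{E/2} \, d|\nu| <
\infty$. Finally, for $n \ges 0$ the moment $\int e^{-nE} \, d\nu$ is a
limit of the numbers $\om (\be^n (Z_o)^* b_R)$. These are real, because
all the finite volume matrices and vectors involved are real. The
moments determine $\nu$ by the Weierstrass theorem, so $\nu$ is real.

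As in~\eqref{commutator}, it follows that
\[
\ip{\Om}{[e^{itH} \pi (Z_o) e^{-itH}, z] \, \Om} = -2i \int \sin (tE) \,
d\nu (E).
\]
By Lemma~\ref{sine}, applied to a constant sequence, this is non-zero
outside a discrete set. For such $t$ the evolved observable does not
commute with $z$, and so cannot belong to $\pi (\Alg)''$.
\end{proof}

The model $\Chk_\infty$ is not translation invariant, but for part~(a)
this can be remedied.

\begin{cor} \label{invariant}
For each $d \ges 2$ there is a quantum spin system on $\Int^d$, and
there are two translation invariant finite range Hamiltonians $V$ and
$U$, each a sum of commuting terms, with the following property. If
$T_\La = e^{V_\La/2} e^{U_\La} e^{V_\La/2}$, then for some single site
observable $a$ and all $t$ outside a discrete set, $T_\La^{-it} a
T_\La^{it}$ does not converge in norm along the cubes $\La = Q_n$.
\end{cor}

\begin{proof}
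For every non-empty set $c$ of spins of diameter at most $2$, add a
qubit at the lexicographically first site of $c$. Let $P_c$ be the
projection onto its first basis vector. Each site receives the same
finite number of new qubits. Put $V = K \sum_c P_c Z_c$ and $U = hX$,
where $X$ flips only the original spins, and let $a = Z_o$.

Both $T_\La$ and $a$ lie in the $C^*$-algebra generated by $\Alg$ and
the $P_c$. Setting $P_c = 1$ for $c \in \Chk_\infty$, and $P_c = 0$
otherwise, defines a ${}^*$-homomorphism from this algebra onto $\Alg$.
It sends $T_\La^{-it} a T_\La^{it}$ to $\al^\La_t (Z_o)$, so the claim
follows from Theorem~\ref{no limit}(a).
\end{proof}

\begin{rems}
(i) For a ground state of a $C^*$-dynamical system the unitaries
$e^{itH}$ always belong to $\pi (\Alg)''$, by the Borchers--Arveson
theorem (see~\cite{BR}). Theorem~\ref{no limit}(b) shows that this
conclusion fails when the dynamics is specified only through $\be$. The
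operator $z$ in the proof lies in the centre of $\pi (\Alg)''$, so it
is an observable at infinity that is not conserved.

(ii) All of our examples need both $K$ and $h$ to be large. We make no
claim about isotropic couplings, about the continuous time regime in
which $K$ and $h$ are small, or about $d = 1$. Nor do we know whether
the conclusion of Theorem~\ref{no limit}(b) can hold for a translation
invariant vacuum.
\end{rems}

\begin{thebibliography}{AHHH10}

\bibitem[AB08]{AB}
D.~Aharonov and M.~Ben-Or, \emph{Fault-tolerant quantum computation
with constant error rate}, SIAM J. Comput. \textbf{38} (2008),
1207--1282.

\bibitem[AHHH10]{AHHH}
R.~Alicki, M.~Horodecki, P.~Horodecki and R.~Horodecki, \emph{On
thermal stability of topological qubit in Kitaev's 4D model}, Open
Syst. Inf. Dyn. \textbf{17} (2010), 1--20.

\bibitem[BDN16]{BDN}
S.~Bachmann, W.~Dybalski and P.~Naaijkens, \emph{Lieb--Robinson bounds,
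Arveson spectrum and Haag--Ruelle scattering theory for gapped quantum
spin systems}, Ann. Henri Poincar\'e \textbf{17} (2016), 1737--1791.

\bibitem[BF91]{BF}
J.C.A.~Barata and K.~Fredenhagen, \emph{Particle scattering in
Euclidean lattice field theories}, Comm. Math. Phys. \textbf{138}
(1991), 507--519.

\bibitem[BN95]{BN}
J.C.A.~Barata and F.~Nill, \emph{Electrically and magnetically charged
states and particles in the $2+1$-dimensional $\Int_N$-Higgs gauge
model}, Comm. Math. Phys. \textbf{171} (1995), 27--86.

\bibitem[BR97]{BR}
O.~Bratteli and D.W.~Robinson, \emph{Operator algebras and quantum
statistical mechanics}, vols.~1 and~2, 2nd ed., Springer, 1987 and
1997.

\bibitem[ES88]{ES}
R.G.~Edwards and A.D.~Sokal, \emph{Generalization of the
Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo
algorithm}, Phys. Rev. D \textbf{38} (1988), 2009--2012.

\bibitem[For01]{For}
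G.D.~Forney, Jr., \emph{Codes on graphs: normal realizations}, IEEE
Trans. Inform. Theory \textbf{47} (2001), 520--548.

\bibitem[Fre85]{Fre}
K.~Fredenhagen, \emph{On the existence of the real time evolution in
Euclidean lattice gauge theories}, Comm. Math. Phys. \textbf{101}
(1985), 579--587.

\bibitem[FM83]{FM}
K.~Fredenhagen and M.~Marcu, \emph{Charged states in $\Int_2$ gauge
theories}, Comm. Math. Phys. \textbf{92} (1983), 81--119.

\bibitem[FN84]{FN}
Y.K.~Fu and H.B.~Nielsen, \emph{A layer phase in a non-isotropic $U(1)$
lattice gauge theory: dimensional reduction, a new way}, Nuclear Phys.
B \textbf{236} (1984), 167--180.

\bibitem[Got00]{Got}
D.~Gottesman, \emph{Fault-tolerant quantum computation with local
gates}, J. Modern Opt. \textbf{47} (2000), 333--345.

\bibitem[Gri94]{Gri}
G.~Grimmett, \emph{Potts models and random-cluster processes with
many-body interactions}, J. Stat. Phys. \textbf{75} (1994), 67--121.

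\bibitem[HK06]{HK}
M.B.~Hastings and T.~Koma, \emph{Spectral gap and exponential decay of
correlations}, Comm. Math. Phys. \textbf{265} (2006), 781--804.

\bibitem[LR72]{LR}
E.H.~Lieb and D.W.~Robinson, \emph{The finite group velocity of quantum
spin systems}, Comm. Math. Phys. \textbf{28} (1972), 251--257.

\bibitem[L\"us77]{Lus}
M.~L\"uscher, \emph{Construction of a selfadjoint, strictly positive
transfer matrix for Euclidean lattice gauge theories}, Comm. Math.
Phys. \textbf{54} (1977), 283--292.

\bibitem[NOS06]{NOS}
B.~Nachtergaele, Y.~Ogata and R.~Sims, \emph{Propagation of
correlations in quantum lattice systems}, J. Stat. Phys. \textbf{124}
(2006), 1--13.

\bibitem[Pre26]{Ising}
\emph{Absence of finite-range additive conserved quantities in the
three-dimensional Ising transfer matrix: a Lorentz-geometric approach},
preprint (2026), arXiv:2612.32158.

\bibitem[SF01]{SF}
T.~Senthil and M.P.A.~Fisher, \emph{Fractionalization, topological
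order, and cuprate superconductivity}, Phys. Rev. B \textbf{63} (2001),
134521.

\bibitem[Sho95]{Sho}
P.W.~Shor, \emph{Scheme for reducing decoherence in quantum computer
memory}, Phys. Rev. A \textbf{52} (1995), R2493--R2496.

\bibitem[SNBC05]{SNBC}
K.~Shtengel, C.~Nayak, W.~Bishara and C.~Chamon, \emph{No sliding in
time}, J. Phys. A \textbf{38} (2005), L589; arXiv:cond-mat/0506710.

\bibitem[ZFFM22]{ZFFM}
Z.~Zimbor\'as, T.~Farrelly, S.~Farkas and L.~Masanes, \emph{Does causal
dynamics imply local interactions?}, Quantum \textbf{6} (2022), 748.

\end{thebibliography}

\end{document}
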